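\documentclass[a4paper,12pt]{article}
\usepackage{geometry,amsmath,amssymb,booktabs,cite}
\newcommand{\Xe}{\mathrm{Xe}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}_0}

\begin{document}

\title{Halo--independent identification of the magnetic moment of composite Dirac dark matter with Xenon and Argon targets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The magnetic moment $\mu_\chi$ of Dirac dark matter in Composite Higgs Models enhances the rate of soft nuclear recoils. The observables recently proposed to detect this effect rely on an assumed velocity distribution. We construct xenon--argon observables that do not. For $\mu_\chi=0$ and masses above $69$~GeV, a normalized argon--to--xenon event ratio cannot exceed unity for any halo, under a condition on the couplings that holds throughout the previously studied parameter space. We turn this bound into a test whose $p$--value is valid for every halo and any number of events. For a signal that violates the bound at each energy of the analysis window, we prove that no halo--independent test has a better exponent at large exposure. An exact map between the two spectra fixes the ratio of dipole and contact couplings, and for spinless targets we find its only degeneracy. We also show that the enhancement previously found at a compositeness scale $f=15$~TeV is allowed down to $f\simeq5.3$~TeV, with rates up to about 65 times larger.
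\end{abstract}

\section{Introduction}

Direct detection experiments with xenon set the leading limits on the scattering of heavy dark matter (DM) \cite{LZ}. The next xenon and argon detectors aim at exposures of up to $1000$ and $3000$~t\,yr respectively (see \cite{Yaguna}). If they find a signal, its spectrum will reflect both the interaction of the DM particle and its local velocity distribution, which has not been measured. These two effects have to be separated.

Composite Higgs models (CHMs) give a concrete instance of this problem. Their lightest Dirac composite particle (LDCP) $\chi$ can be stable. It scatters through $Z$ and Higgs exchange and through a magnetic moment $\mu_\chi$, whose general phenomenology is discussed in \cite{Hambye,Ibarra}. Belyakova and Nevzorov \cite{BN} proposed to recognize $\mu_\chi\neq0$ from the fraction $\Delta_A$ of recoils between 2 and 5~keV and from the energy--weighted normalized spectrum $\mathcal{Q}^A_R$. Assuming a Maxwellian halo, they found a noticeable effect only when the spin--independent (SI) nucleon cross section is at most a few yb. This requires $f\simeq15$~TeV, or $f\simeq10$~TeV with a partial Higgs--$Z$ cancellation.

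Methods that avoid a halo model compare targets at equal minimal velocity and use the monotonicity of the velocity integral \cite{DS,FLW,FKT}. They have been extended to dipole and momentum--dependent scattering \cite{DGGH,CFS}. The closest work is that of Kahlhoefer and Wild \cite{KW}. Using numerical fits to mock data, they showed that a dipole can be confused with a contact interaction in one target and that a second target helps. The significance of such fits is obtained by Monte Carlo simulation \cite{FK}. Bozorgnia and Schwetz \cite{BS} bounded analytically the joint probability of one excess and one null result. The two--sample test of \cite{HMS} uses an asymptotic distribution. It needs a cross section that factorizes in velocity and energy, which the sum of contact and dipole terms does not.

The aim of this article is to replace the observables of \cite{BN} by halo--independent ones. Our main result is a test with guaranteed significance, together with a matching upper limit on the significance of any other halo--independent test. The statistical principle behind it is known: one takes the likelihood ratio to the closest null model \cite{GHK,LRR}. It was worked out for a single monotone density in \cite{WR}, and related stationarity conditions describe best--fit halos \cite{FKM}. What we add is the solution for two targets with unknown halo, mass and couplings. We also extend the map of \cite{FLW} to the non--factorizable cross section and enlarge the parameter region of \cite{BN}.

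The article is organized as follows. Section~2 specifies the couplings and spectra. In Section~3 the allowed range of $\mu_\chi$ is reconsidered. The observables are derived and evaluated in Section~4, and Section~5 contains our conclusions.

\section{Dirac DM fermions in composite Higgs models}

We take the interactions and nuclear cross sections from \cite{BN}. The LDCP has mass $m_\chi$, makes up a fraction $\xi$ of the DM density and couples to the photon through $\frac12\mu_\chi\bar\chi\sigma^{\mu\nu}\chi F_{\mu\nu}$. Its SI couplings are
\begin{equation}
g_Z=\frac{c_V^\chi}{8f^2}\,,\qquad g_H=\frac{0.29\,\varepsilon_H m_N}{f m_H^2}\,,\qquad
\mu_\chi=\frac{c_\mu}{16\pi^2}\frac{e\,m_\chi}{f^2}\,,
\label{couplings}
\end{equation}
where $c_V^\chi$, $\varepsilon_H$ and $c_\mu$ are dimensionless. On a nucleus $T$ with charge $Z$ and mass number $A$ the contact amplitude per nucleon is
\begin{equation}
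a_T^\pm=g_H\pm\left(g_Z\,\omega_T+\frac ZA\frac{e\mu_\chi}{2m_\chi}\right),\qquad
\omega_T=1-(2-4s_W^2)\frac ZA\,,
\end{equation}
with $\omega_\Ar=0.516$ and $\omega_\Xe=0.557$. The lower sign refers to $\bar\chi$, because the vector and dipole couplings are odd under charge conjugation (see e.g.\ \cite{QRY}). For a particle--antiparticle asymmetry $\delta\in[-1,1]$ the rate involves
\begin{equation}
c_T=\tfrac12(1+\delta)(a_T^+)^2+\tfrac12(1-\delta)(a_T^-)^2 .
\end{equation}
The formulae of \cite{BN} correspond to $\delta=1$. For $\delta=0$ there is no Higgs--$Z$ cancellation.

Let $E$ be the recoil energy, $m_T$ the nuclear mass, $M_T$ the reduced mass and $F_T$ the SI form factor. For speeds $v>v_T(E)$,
\begin{equation}
\frac{d\sigma_T}{dE}=\frac{m_TA^2F_T^2}{2\pi v^2}\left[c_T+\beta_T(E)+d_T\left(\frac{v^2}{v_T^2}-1\right)\right],
\label{xs}
\end{equation}
$$
v_T^2=\frac{m_TE}{2M_T^2}\,,\qquad d_T=\left(\frac{Ze\mu_\chi}{2AM_T}\right)^2 .
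$$
The spin--dependent (SD) term $\beta_T$ is non--negative and vanishes for $^{40}$Ar. Its magnetic part is
\begin{equation}
A^2F_T^2\,\beta_T=\frac{J+1}{6J}\left(\frac{e\mu_\chi\tilde\mu_T}{m_N}\right)^2F_{SD}^2\,,
\label{sd}
\end{equation}
where $J$ is the nuclear spin and $\tilde\mu_T$ is the nuclear moment in nuclear magnetons.

By a halo we mean any distribution $dP(v)$ of laboratory speeds with finite mean, common to both detectors. With $n_\chi$ the local number density, define
\begin{equation}
\eta(u)=\frac{n_\chi}{2\pi}\int_{v>u}\frac{dP}{v}\,,\qquad
h(u)=\frac{n_\chi}{2\pi}\int_{v>u}\frac{v^2-u^2}{v}\,dP=\int_u^\infty 2u'\eta(u')\,du' .
\end{equation}
Both functions are non--increasing. The events in the two detectors are independent Poisson processes with intensities
\begin{equation}
\frac{dN_T}{dE}=w_TS_T+b_T\,,\qquad
S_T(E)=(c_T+\beta_T)\,\eta(v_T)+d_T\frac{h(v_T)}{v_T^2}\,.
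\label{S}
\end{equation}
Here $w_T(E)$ is the product of exposure, efficiency and $A^2F_T^2$, while $b_T(E)$ is the background. Both are taken to be known.

We treat xenon as one nucleus with $A=131.3$ and $m_\Xe=122.3$~GeV, and set $m_\Ar=37.2$~GeV. Then $v_\Xe(\lambda E)=v_\Ar(E)$ and $d_\Ar=\Lambda\lambda\,d_\Xe$, where
\begin{equation}
\lambda=\frac{m_\Xe}{m_\Ar}\left(\frac{m_\chi+m_\Ar}{m_\chi+m_\Xe}\right)^2,\qquad
\Lambda=\frac{(Z/A)^2_\Ar}{(Z/A)^2_\Xe}\,\frac{m_\Xe}{m_\Ar}=3.94\,.
\end{equation}
The factor $\lambda$ increases strictly with $m_\chi$. It equals unity at $m_0=\sqrt{m_\Xe m_\Ar}=67.5$~GeV.

\section{Allowed range of the magnetic moment}

Ref.~\cite{BN} imposes $\sqrt\xi\,\mu_\chi<(0.8,\,1,\,1.5)\cdot10^{-8}\,\mathrm{GeV}^{-1}$ for $m_\chi=200$, $500$ and $1000$~GeV, attributing these limits to PICO--60 \cite{PICO}. A count of events shows that they cannot hold for the cross section (\ref{xs}).

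Set the form factors and the efficiency to unity above $E_{th}=1$~keV, which is below both PICO thresholds. For photon exchange $c_T\le d_T$, so integration of Eq.~(\ref{xs}) gives
\begin{equation}
\sigma_T\le\alpha\mu_\chi^2\left[Z^2\ln\frac{2m_Tv_{max}^2}{E_{th}}+\frac{2(J+1)}{3J}\,\tilde\mu_T^2\,\frac{m_T^2}{m_N^2}\right].
\end{equation}
For $^{19}$F one has $J=1/2$, $\tilde\mu_T=2.63$ and $m_T=17.7$~GeV. With $v_{max}=790$~km/s this yields $\sigma_T\le40\mu_\chi^2$, and the value for carbon is smaller. The exposure was $2571$~kg\,day \cite{PICO}, and C$_3$F$_8$ contains $3.5\cdot10^{25}$ nuclei per kg. For a flux $n_\chi v_{max}$ with $m_\chi n_\chi=0.4\,\xi\ \mathrm{GeV/cm^3}$ we obtain
\begin{equation}
N_{\rm PICO}\le0.04\;\xi\,\hat\mu^2\;\frac{1\,\mathrm{TeV}}{m_\chi}\,,\qquad
\hat\mu=\frac{\mu_\chi}{10^{-7}\,\mathrm{GeV}^{-1}}\,.
\label{pico}
\end{equation}
At the quoted limits this is below $2\cdot10^{-3}$ events. We have not traced the origin of the discrepancy.

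We therefore drop this restriction and keep the other criterion of \cite{BN}. It requires the ratio $r$ of the total xenon rate to the rate at the LZ limit to be at most unity. This is an approximate recast, but it includes the dipole contribution. For all points used below Eq.~(\ref{pico}) gives at most $0.1$ events.

Now consider the transformation
\begin{equation}
f\to f/\sqrt k\,,\qquad \mu_\chi\to k\mu_\chi\,,\qquad \varepsilon_H\to\sqrt k\,\varepsilon_H
\label{scale}
\end{equation}
at fixed $m_\chi$, $\xi$ and dimensionless $Z$ couplings. It multiplies every amplitude by $k$ and leaves $c_\mu$ unchanged. All normalized spectra are thus invariant, whereas $r\to k^2r$.

The benchmarks of \cite{BN} with $f=15$~TeV, $\varepsilon_H=0$ and $\xi=0.1$ have $r=0.059$, $0.030$ and $0.015$ for the three masses. Exactly the same $\Delta_A$ and $\mathcal{Q}_R^A$ are therefore obtained with $r\le1$ down to
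\begin{equation}
f=15\,r^{1/4}\ \mathrm{TeV}\simeq7.4,\quad6.3,\quad5.3\ \mathrm{TeV}.
\end{equation}
At these points the SI nucleon cross sections are about $40$, $80$ and $160$~yb. For $\varepsilon_H=0$ the size of the enhancement is controlled by $m_\chi$ and $c_\mu/c_V^\chi$, and $f$ only sets the total rate.

\section{Halo--independent observables for Xe and Ar nuclei}

\subsection{Spectrum in a single target}

One target is not sufficient, as was seen numerically in \cite{KW}. For $\beta_T=0$ and $c_T>0$ the degeneracy can be written explicitly. Above the threshold speed put $\tilde\eta=\eta+(d_T/c_T)h/u^2$, and continue $\tilde\eta$ as a constant below it. Above that speed
\begin{equation}
-u\,d\tilde\eta=\frac{n_\chi}{2\pi}\,dP+\frac{2d_T}{c_T}\left(\eta+\frac h{u^2}\right)du
\label{mimic}
\end{equation}
is a finite positive measure. It defines a halo, whose normalization can be absorbed in $c_T$. A particle with $\mu_\chi=0$ in this halo has the same spectrum (\ref{S}), and hence the same $\Delta_A$ and $\mathcal{Q}_R^A$. The statement is exact for argon and holds for xenon up to the SD term.

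\subsection{Ratio of event rates}

Let $\cH$ be the class of models with
\begin{equation}
\mu_\chi=0\,,\qquad m_\chi\ge m_0\,,\qquad c_\Ar\le c_\Xe\,,
\end{equation}
and with arbitrary halo, density and SD coupling. For $\mu_\chi=0$,
$$
c_\Xe-c_\Ar=g_Z(\omega_\Xe-\omega_\Ar)\left[g_Z(\omega_\Xe+\omega_\Ar)+2\delta g_H\right].
$$
This is non--negative whenever $|\delta g_H|\le0.516\,|g_Z|$, and so always for a symmetric relic. The range studied in \cite{BN} is $f\le15$~TeV, $|\varepsilon_H|\le0.1$, $c_V^\chi\ge0.5$ and $m_\chi\ge200$~GeV. There $|g_H/g_Z|\le0.42$, so all its points with $\mu_\chi=0$ belong to $\cH$.

In $\cH$ we have $v_\Xe(E)\le v_\Ar(E)$. Since $\eta$ does not increase and $\beta_\Xe\ge0$,
\begin{equation}
S_\Ar\ \text{is non--increasing}\,,\qquad S_\Ar(E)\le S_\Xe(E)\,.
\label{order}
\end{equation}
For $m_\chi\ge69$~GeV the argument applies to each xenon isotope separately, so Eq.~(\ref{order}) holds for the natural mixture. It also holds for any sum of species from $\cH$.

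Take the same window $I=[E_1,E_2]$ in both detectors. Let $N_T=\int_Iw_TS_T\,dE$ be the expected number of signal events, and define
\begin{equation}
\Gamma=\frac{N_\Ar/W_\Ar}{N_\Xe/W_\Xe}\,,\qquad W_T=\int_Iw_T\,dE\,.
\end{equation}
Suppose that $w_\Xe/w_\Ar$ is non--increasing on $I$. Two non--increasing functions have non--negative covariance with respect to the weight $w_\Ar$. The $w_\Ar$--weighted mean of $S_\Ar$ is therefore at most its $w_\Xe$--weighted mean. Combining this with Eq.~(\ref{order}), we find
\begin{equation}
\Gamma\le1\qquad\text{for every model in }\cH\,.
\label{gamma}
\end{equation}
Equality is reached for pure Higgs exchange if all speeds exceed $v_\Ar(E_2)$.

The assumption on the weights holds below the first zero of $F_\Xe$, near $100$~keV, if the ratio of xenon to argon efficiencies does not increase. Indeed, the form factor of \cite{BN} is $F_T=\Phi(qr_T)e^{-q^2s^2}$, with $q^2=2m_TE$, $r_T=1.12A^{1/3}$~fm, $s=1$~fm and $\Phi(x)=3j_1(x)/x=\prod_n(1-x^2/x_n^2)$. Hence
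$$
-\frac{d\ln F_T}{dE}=2m_Ts^2+\sum_n\frac{2m_Tr_T^2}{x_n^2-2m_Tr_T^2E}\,,
$$
and each term grows with $A$.

A magnetic moment can violate Eq.~(\ref{gamma}), because $d_T/v_T^2=(Ze\mu_\chi/A)^2/(2m_TE)$ is $\Lambda$ times larger in argon. Since $h$ does not increase, the same argument gives $\Gamma\le\Lambda$ for any $\mu_\chi$ and any halo, provided $m_\chi\ge m_0$ and $c_\Ar\le\Lambda c_\Xe$. A value above $\Lambda$ would point to a different interaction or a lighter particle.

\subsection{Exact significance and the optimal test}

Choose bounded weights $\phi_T(E)$ before looking at the data, and define
\begin{equation}
\cT=\sum_T\left[\sum_{\text{events in }T}\phi_T(E_i)-\int_I(e^{\phi_T}-1)\,b_T\,dE\right],
\end{equation}
$$
U(E)=\sum_T\int_{E_1}^Ew_T\,(e^{\phi_T}-1)\,dE' .
$$
No assumption on $w_\Xe/w_\Ar$ is needed in this subsection. \emph{If $\phi_\Xe\le0$ and $U\le0$ on $I$, then for every model in $\cH$ and every exposure}
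\begin{equation}
\mathrm{Prob}(\cT\ge t)\le e^{-t}.
\label{valid}
\end{equation}

To prove this, recall that a Poisson process of intensity $\nu$ obeys $\ln\langle e^{\sum_i\phi(E_i)}\rangle=\int(e^\phi-1)\nu\,dE$. The backgrounds then cancel, and
$$
\ln\langle e^{\cT}\rangle=\sum_T\int_Iw_T(e^{\phi_T}-1)S_T\,dE\le\int_IS_\Ar\,dU
=\int_0^\infty dy\int_{\{S_\Ar>y\}}dU\le0\,.
$$
The first inequality uses $\phi_\Xe\le0$ and $S_\Xe\ge S_\Ar$. The second holds because each non--empty set $\{S_\Ar>y\}$ is an interval starting at $E_1$, so the inner integral is a value of $U$. Markov's inequality gives Eq.~(\ref{valid}). Thus $\min(1,e^{-\cT})$ is a $p$--value for all halos, masses and couplings in $\cH$ at once.

We now optimize the weights. Let the signal being sought have positive non--increasing spectra $\hat S_T$ with $\hat S_\Xe\le\hat S_\Ar$ on $I$. Where a detector is inactive, its $\hat S_T$ may be continued in any way that respects these conditions. Put $\nu_T=w_T\hat S_T+b_T$ and $\nu_T^G=w_TG+b_T$, and consider
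\begin{equation}
K[G]=\sum_T\int_I\left(\nu_T\ln\frac{\nu_T}{\nu_T^G}-\nu_T+\nu_T^G\right)dE\,.
\end{equation}
Let $G_*$ minimize $K$ over non--increasing $G\ge0$, and set
\begin{equation}
\phi_T^*=\ln\frac{w_T\hat S_T+b_T}{w_TG_*+b_T}\,,\qquad K_*=K[G_*]\,,\qquad V=\sum_T\int_I\nu_T\,\phi_T^{*2}\,dE\,,
\label{opt}
\end{equation}
with $\phi_T^*=0$ where $w_T=0$. Denote the resulting statistic by $\cT_*$. We shall establish three statements.
\begin{enumerate}
\item[(a)] \emph{A minimizer with $\hat S_\Xe\le G_*\le\hat S_\Ar$ exists, and its statistic $\cT_*$ obeys Eq.~(\ref{valid}).}
\item[(b)] \emph{If the signal is present, $\cT_*$ has mean $K_*$, and $\cT_*\ge K_*-\sqrt V$ with probability at least $1/2$.}
\item[(c)] \emph{Consider any test based on the events in $I$. Suppose that it rejects $\cH$ with probability at most $p$ under every model in $\cH$, and with probability at least $1/2$ under the signal. Then}
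\begin{equation}
\ln(1/p)\le K_*+2\sqrt V+\ln4\,.
\label{converse}
\end{equation}
\end{enumerate}
Both $K_*$ and $V$ are proportional to the overall exposure. Statements (b) and (c) therefore show that the best attainable $\ln(1/p)$ equals $K_*$ up to relative corrections of order $K_*^{-1/2}$, and that $\cT_*$ attains it.

We begin with (a). At fixed $E$ the integrand for target $T$ does not increase with $G$ for $G<\hat S_T$, and does not decrease for $G>\hat S_T$. Replacing $G$ by $\min\{\hat S_\Ar,\max\{G,\hat S_\Xe\}\}$ thus preserves monotonicity and does not increase $K$. So a minimizing sequence can be taken between $\hat S_\Xe$ and $\hat S_\Ar$. By Helly's selection theorem a subsequence converges pointwise, and by dominated convergence its limit $G_*$ is a minimizer. It follows that the weights are bounded and $\phi_\Xe^*\le0$.

The derivative of $K[G_*+\epsilon g]$ at $\epsilon=0$ is $-\int_Ig\,dU$. The indicator function of $[E_1,E]$ is an allowed direction for $\epsilon>0$, and $g=G_*$ is allowed for both signs of $\epsilon$. Minimality then requires
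\begin{equation}
U(E)\le0\,,\qquad\int_IG_*\,dU=0\,.
\label{kkt}
\end{equation}
The first relation completes the proof of (a).

Next, the spectra $S_\Xe=S_\Ar=G_*$ are realized by a model in $\cH$. Take $m_\chi=m_0$, so that $v_\Xe=v_\Ar$, and pure Higgs exchange. Choose $\eta(v_T(E))\propto G_*(E)$, continued by a constant below $E_1$ and by zero above $E_2$. The logarithm of the likelihood ratio of the signal to this model is
$$
\sum_T\left[\sum_i\phi_T^*(E_i)-\int_I(e^{\phi^*_T}-1)(w_TG_*+b_T)\,dE\right].
$$
By the second relation in Eq.~(\ref{kkt}) this equals $\cT_*$. Under the signal its mean is $K_*$ and its variance is $V$. Cantelli's inequality gives (b).

Finally, let $\Omega$ be the rejection region of the test in (c). Let $P_1$ and $P_*$ be the laws of the data under the signal and under the model just constructed. For any $t$,
$$
p\ge P_*(\Omega)=\int_\Omega e^{-\cT_*}dP_1\ge e^{-t}\left[P_1(\Omega)-P_1(\cT_*>t)\right].
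$$
For $t=K_*+2\sqrt V$ Chebyshev's inequality makes the bracket at least $1/4$. This proves (c).

Without backgrounds $G_*$ is given by the classical construction of isotonic regression \cite{BBBB}. One plots $\sum_T\int_{E_1}^Ew_T\hat S_T\,dE'$ against $\sum_T\int_{E_1}^Ew_T\,dE'$, and $G_*$ is the slope of the least concave majorant of this curve.

The proof of Eq.~(\ref{valid}) extends in two ways. With finite energy resolution, one replaces $e^{\phi_T}-1$ in $U$ by its average over the reconstructed energy and imposes $U\le0$ at all true energies. For a null class obeying $S_\Ar(E)\le\gamma S_\Xe(\lambda'E)$, one divides the xenon energies by $\lambda'$ and the xenon weight by $\gamma$. The factor $\gamma$ can also absorb form factor uncertainties. Every SI contact model with $c_\Xe>0$ satisfies such an inequality. The infimum of the corresponding statistics over $(\lambda',\gamma)$ therefore obeys Eq.~(\ref{valid}) for arbitrary mass and isospin structure. We have not evaluated the power of this wider test.

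\subsection{Determination of the dipole coupling}

The two spectra also determine the size of the effect. Assume $c_\Ar,c_\Xe>0$ and a halo with bounded speeds. Define
\begin{equation}
\kappa=\frac{d_\Ar}{c_\Ar}\,,\qquad J_k(E)=k\,E^{k-1}\int_E^\infty\frac{S_\Ar(E')}{E'^{\,k}}\,dE' .
\end{equation}
Regard $\eta$ as a function of the argon recoil energy and put $H(E)=\int_E^\infty\eta\,dE'$. Then $h/v_\Ar^2=H/E$, and Eq.~(\ref{S}) becomes
$$
S_\Ar=c_\Ar\left(\eta+\kappa H/E\right)=-c_\Ar E^\kappa\,(E^{-\kappa}H)' .
$$
Integration gives $J_\kappa=d_\Ar H/E$, and hence $S_\Ar-J_\kappa=c_\Ar\eta$. Substituting both into the xenon spectrum, we obtain
\begin{equation}
S_\Xe(\lambda E)=\frac{c_\Xe+\beta_\Xe(\lambda E)}{c_\Ar}\left[S_\Ar(E)-J_\kappa(E)\right]+\frac{J_\kappa(E)}{\Lambda\lambda}\,.
\label{map}
\end{equation}
The halo has dropped out, and only argon recoils above $E$ are needed. For $\kappa=\beta_\Xe=0$ this reduces to the map of \cite{FLW}.

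For uniqueness we set $\beta_\Xe=0$, which is exact for an even xenon isotope. \emph{If both thresholds lie below the spectral endpoints, the two spectra determine $m_\chi$, $c_\Ar/c_\Xe$ and $\kappa$, unless $c_\Ar/c_\Xe=\Lambda\lambda$. In that case they are also reproduced by a model with $\mu_\chi=0$.} No lower limit on the mass is assumed here.

Indeed, the ratio of the endpoints is $\lambda$, which fixes $m_\chi$. The combination
$$
D(E)=\Lambda\lambda\,S_\Xe(\lambda E)-S_\Ar(E)=(\Lambda\lambda c_\Xe-c_\Ar)\,\eta
$$
is then known. If $D$ is not identically zero,
\begin{equation}
ES_\Ar(E)=x\,ED(E)+\kappa x\int_E^\infty D\,dE'\,,\qquad x=\frac{c_\Ar}{\Lambda\lambda c_\Xe-c_\Ar}\,.
\end{equation}
The two functions on the right are proportional to $EH'$ and $H$. If they were linearly dependent, $H$ would be a non--zero power of $E$ and could not vanish at the endpoint. So $x$ and $\kappa x$ are unique, and they give $\kappa$ and $c_\Ar/c_\Xe$. If instead $D\equiv0$, then $d_T/c_T$ is the same in both targets, and the single halo (\ref{mimic}) reproduces both spectra with $\mu_\chi=0$.

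This result concerns exact spectra and says nothing about the precision attainable with finite data. In the CHMs with $\varepsilon_H=0$, Eq.~(\ref{couplings}) gives
\begin{equation}
\sqrt\kappa=\left(1+\frac{m_\chi}{m_\Ar}\right)\left|\frac{\zeta}{1+\zeta}\right|,\qquad
\zeta=0.87\,\frac\alpha\pi\,\frac{c_\mu}{c_V^\chi}\,.
\end{equation}
For $|\zeta|\ll1$ the spectra thus fix $|c_\mu/c_V^\chi|$ without knowledge of $f$, $\xi$ or the halo.

\subsection{Event rates for benchmark scenarios}

The validity of the test does not depend on the halo, but its power does. To illustrate the power we take $m_\chi=1$~TeV, $m_\chi n_\chi=0.4\,\xi\ \mathrm{GeV/cm^3}$ and an untruncated Maxwellian with $v_0=220$~km/s and $v_E=240$~km/s. Omitting the factor $n_\chi/2\pi$ and writing $z_\pm=(v_E\pm u)/v_0$,
$$
\eta=\frac{\operatorname{erf}z_++\operatorname{erf}z_-}{2v_E}\,,\qquad
h=\frac{v_0^2\,\bigl(z_+e^{-z_-^2}+z_-e^{-z_+^2}\bigr)}{2\sqrt\pi\,v_E}+\left(v_E^2+\frac{v_0^2}2-u^2\right)\eta\,.
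$$
We use unit efficiency, neglect the axial $Z$ coupling and take $F_{SD}=\sin(q\tilde r)/(q\tilde r)$ with $\tilde r=A^{1/3}$~fm \cite{BN}. The isotope average of Eq.~(\ref{sd}) in xenon is $0.123\,\mathrm{GeV}^{-2}e^2\mu_\chi^2F_{SD}^2$. Table~\ref{t1} lists the required integrals, evaluated by hand with three-- or five--point quadrature. None of the derivations in Sections~4.1--4.4 relies on them.

\begin{table}[htbp]
\centering
\caption{Window averages for $m_\chi=1$~TeV. The bar denotes a plain average and the brackets an average weighted with $F_T^2$. The units are $10^{-3}$~s/km for $\eta$ and km/(s\,keV) for $h/E$.}
\label{t1}
\begin{tabular}{cccccc}
\toprule
Window [keV] & Target & $\overline{F_T^2}$ & $\langle\eta\rangle$ & $\langle h/E\rangle$ & $\langle\eta F_{SD}^2/F_T^2\rangle$\\
\midrule
2--5 & Xe & 0.830 & 3.60 & 102.4 & 3.59\\
2--5 & Ar & 0.968 & 3.51 & 98.4 & --\\
20--40 & Xe & 0.188 & 3.25 & 10.9 & 2.52\\
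20--40 & Ar & 0.753 & 2.54 & 7.81 & --\\
\bottomrule
\end{tabular}
\end{table}

Let $\hat c_T=c_T/(10^{-20}\,\mathrm{GeV}^{-4})$. In units of $10^{-3}\xi$ events per t\,yr the rates are
\begin{equation}
\begin{array}{lll}
2\text{--}5\ \mathrm{keV}: & R_\Xe=6.10\,\hat c_\Xe+126\,\hat\mu^2, & R_\Ar=0.643\,\hat c_\Ar+50.1\,\hat\mu^2,\\[1mm]
20\text{--}40\ \mathrm{keV}: & R_\Xe=8.31\,\hat c_\Xe+23.9\,\hat\mu^2, & R_\Ar=2.41\,\hat c_\Ar+20.6\,\hat\mu^2.
\end{array}
\end{equation}
In the two windows $\Gamma=9.24\,R_\Ar/R_\Xe$ and $\Gamma=2.69\,R_\Ar/R_\Xe$, so a pure dipole gives $\Gamma\simeq3.7$ and $2.3$. For $\varepsilon_H=0$ the bound (\ref{gamma}) is violated, at every $f$, when
\begin{equation}
c_\mu/c_V^\chi\gtrsim2.0\quad(2\text{--}5\ \mathrm{keV})\,,\qquad\quad c_\mu/c_V^\chi\gtrsim11\quad(20\text{--}40\ \mathrm{keV})\,.
\end{equation}

A simple lower estimate of the reach follows from constant weights. For $b_T=0$ take $e^{\phi_T}=N_T/(p_TN)$, where $N_T$ are the expected signal counts, $N=N_\Xe+N_\Ar$ and $p_T=W_T/(W_\Xe+W_\Ar)$. If $\Gamma>1$, then $\phi_\Xe<0$ and $U(E)$ is a positive multiple of $\int_{E_1}^E(w_\Ar/W_\Ar-w_\Xe/W_\Xe)\,dE'$. This is non--positive because $w_\Xe/w_\Ar$ decreases. Hence Eq.~(\ref{valid}) applies, and the mean of the statistic under the signal is
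\begin{equation}
K_c=\sum_TN_T\ln\frac{N_T}{p_TN}\,.
\end{equation}
The $3\sigma$ and $5\sigma$ levels correspond to $\cT=6.6$ and $15.1$.

\begin{table}[htbp]
\centering
\small
\caption{Benchmarks with $m_\chi=1$~TeV, $c_V^\chi=0.5$, $\xi=0.1$ and $\delta=1$, for $1000$~t\,yr of xenon and $3000$~t\,yr of argon without background. Points A--C and their values of $r$ are from \cite{BN}.}
\label{t2}
\begin{tabular}{ccccc|cccc|cccc}
\toprule
&&&&&\multicolumn{4}{c|}{2--5 keV}&\multicolumn{4}{c}{20--40 keV}\\
& $f$ [TeV] & $\varepsilon_H$ & $\hat\mu$ & $r$ & $N_\Xe$ & $N_\Ar$ & $\Gamma$ & $K_c$ & $N_\Xe$ & $N_\Ar$ & $\Gamma$ & $K_c$\\
\midrule
A & 10 & 0 & 0.45 & 0.051 & 10.1 & 5.1 & 1.6 & 0.3 & 10.7 & 8.9 & 0.75 & --\\
B & 15 & 0 & 0.45 & 0.015 & 4.1 & 3.5 & 2.6 & 0.8 & 2.5 & 2.8 & 0.99 & --\\
C & 15 & $-0.1$ & 0.45 & 0.0071 & 2.7 & 3.1 & 3.5 & 1.1 & 0.6 & 1.3 & 1.9 & 0.1\\
D & 6 & 0 & 2.81 & 0.59 & 159 & 135 & 2.6 & 32 & 100 & 109 & 0.99 & --\\
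E & 10 & 0 & 5.0 & $\lesssim0.93$ & 324 & 378 & 3.6 & 138 & 72 & 164 & 2.05 & 14\\
\bottomrule
\end{tabular}
\end{table}

The results are collected in Table~\ref{t2}. Points A--C violate Eq.~(\ref{gamma}) in the lower window but produce too few events. Point D is obtained from B by the transformation (\ref{scale}). With the threshold and the absence of background assumed in \cite{BN}, its expected significance exceeds $5\sigma$ against all halos.

The lower window serves only for comparison with \cite{BN}, since in practice it is dominated by solar neutrinos. These have $E_\nu\le18.8$~MeV and produce recoils up to $2E_\nu^2/m_T$, i.e.\ $5.8$~keV in xenon and $19$~keV in argon. The upper window lies above both endpoints.

In that window point E gives $p\simeq10^{-6}$ at the expected value of $\cT$. Its value of $r$ is bounded by rescaling that of C with $\hat\mu^2$ and adding the contact contribution $0.05$. A background of $0.01$ events per t\,yr in each target lowers the mean of the re--optimized counting statistic from 14 to 12. The argon threshold matters more: at the currently planned $30$~keV \cite{Yaguna}, the window 30--50~keV gives only $K_c\simeq4$. Point E needs $c_\mu\simeq26$, about twice the largest value among the benchmarks of \cite{BN}, although $\mu_\chi$ remains below $0.02\,e/f$.

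\section{Conclusion}

We have studied how the magnetic moment of the LDCP can be identified without a halo model. The shape of the spectrum in one spinless target can always be imitated by a contact interaction. The comparison of argon with xenon removes this ambiguity. All $\mu_\chi=0$ scenarios of \cite{BN} satisfy $\Gamma\le1$ for any halo, whereas a pure dipole with $m_\chi=1$~TeV in a Maxwellian halo gives $\Gamma\simeq3.7$ at 2--5~keV and $\Gamma\simeq2.3$ at 20--40~keV.

The statistic defined by Eq.~(\ref{opt}) converts a violation of this bound into a $p$--value that needs neither simulation nor an asymptotic approximation. For the signals specified in Section~4.3, Eq.~(\ref{converse}) shows that its exponent cannot be improved. The map (\ref{map}) relates the two spectra exactly. For spinless targets they determine the DM mass and the dipole--to--contact ratio, except at one value of $c_\Ar/c_\Xe$.

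The relevant parameter region is also larger than previously found. For $\varepsilon_H=0$ the enhancement does not depend on $f$ at fixed $c_\mu/c_V^\chi$, and the xenon rate criterion permits it down to $f\simeq5.3$~TeV. A halo--independent observation nevertheless requires the largest planned exposures, a signal near the present limit and an argon threshold of about 20~keV. Rejecting $\cH$ would exclude heavy DM with the contact couplings considered here. Lighter DM, or couplings that favour argon, must be tested separately with the rescaled statistics of Section~4.3.

\end{document}
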